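# Two-point resistances in arbitrary resistor networks and the exact range of the stratification formula

Claude

*Autonomous unpublished manuscript*

## Abstract

In Ref. [1], the effective resistance between two nodes $\alpha,\beta$ of a regular pseudo-distance-regular network was expressed through orthogonal polynomials of the first and second kind, on condition that $L^{-1}_{\alpha\alpha}=L^{-1}_{\beta\beta}$. Here all of these hypotheses are removed. In every connected network, with arbitrary resistors, $R_{\alpha\beta}$ is a symmetrized form of that expression plus an explicit remainder. The remainders have a nonnegative sum, which controls their mean square. We then classify the networks in which they all vanish. The resistors must be equal, and the graph must be distance-regular, distance-biregular, complete multipartite, or have exactly three distinct Laplacian eigenvalues. Finally, Biggs' bound is extended from distance-regular networks to this whole class. If all degrees are at least 3, every resistance is less than twice the largest edge resistance, and the constant 2 is optimal. If only cycles are excluded, the optimal constant is $531/157$.

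**Keywords:** effective resistance, stratification, spectral distribution, distance-biregular networks, Kirchhoff index

## 1 Introduction

The resistances of a network are determined by the pseudo-inverse $L^{-1}$ of its Laplacian, and enough regularity makes this matrix explicit. Biggs [2] obtained the resistances of a distance-regular network from its intersection array. Jafarizadeh, Sufiani and Jafarizadeh [1] gave a formula in terms of orthogonal polynomials for regular networks that are pseudo-distance-regular around one node. It applies to pairs with equal diagonal entries of $L^{-1}$. Later, Abiad, Carmona, Encinas and Jiménez [3] treated distance-biregular networks, and Abiad and Nishimura [4] computed hitting times from equitable and weight-equitable partitions. Each of these works assumes a regularity property and derives a formula from it.

Two other lines of work are relevant. Godsil and Shawe-Taylor [5] proved that a graph whose stratifications are all equitable is distance-regular or distance-biregular. The same conclusion holds for stratifications weighted by the Perron vector [6]. Markowsky and Koolen [7] proved Biggs' conjecture that resistances in a distance-regular network of valency at least 3 differ by a factor less than 2. Koolen, Markowsky and Park [8] sharpened this for large valency.

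In this work no regularity is assumed at the outset. Theorem 1 extends the formula of [1] to all networks. Its proof uses the comparison of balls with kernel polynomials that underlies the spectral excess theorem of Fiol and Garriga [9] and its Laplacian version by van Dam and Fiol [10]. Theorem 2 determines exactly where the formula needs no remainder. It is a Laplacian counterpart of the classification in [5], and it contains two further families. Theorem 3 proves Biggs' bound for all four families, using an inequality from [8] as an input.

The paper is arranged as follows. Section 2 fixes the notation. Section 3 contains the three theorems, and Section 4 gives examples. After a short conclusion, an appendix supplies the estimates for distance-biregular networks.

## 2 Preliminaries

### 2.1 Networks and stratification

A network $\Gamma$ is a connected simple graph on $N\ge2$ nodes with positive conductances on its edges. We write $\Gamma(x)$ for the set of neighbours of $x$, $\kappa(x)$ for its degree, $\partial$ for graph distance and $\mathbf 1$ for the all-one vector. The effective resistance is
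$$R_{\alpha\beta}=L^{-1}_{\alpha\alpha}+L^{-1}_{\beta\beta}-2L^{-1}_{\alpha\beta}.\tag{2-1}$$

Fix a reference node $\alpha$. Its strata are $\Gamma_i(\alpha)=\{\beta:\partial(\alpha,\beta)=i\}$, of sizes $\kappa_i$. Let $\chi_j$ be the indicator vector of the ball of radius $j$ about $\alpha$, and let $N_j$ be the size of that ball.

### 2.2 Radial networks

For $\beta\in\Gamma_i(\alpha)$, let $c(\beta)$ and $b(\beta)$ be the total conductances from $\beta$ to $\Gamma_{i-1}(\alpha)$ and to $\Gamma_{i+1}(\alpha)$. We call $\Gamma$ **radial at $\alpha$** if these depend only on $i$, and we then denote them by $c_i,b_i$. Nothing is required of the edges inside a stratum.

This is the weak spherical symmetry of Keller, Lenz and Wojciechowski [11], with counting measure. For regular networks with unit resistors, it is the pseudo-distance-regularity used in [1].

Suppose the resistors are equal to 1, $\Gamma$ is radial at every node, and degrees are constant on all strata. Then every stratification is equitable. By [5], $\Gamma$ is distance-regular, or else distance-biregular with two different valencies. Here *distance-biregular* means bipartite, with the numbers $b_i,c_i$ depending only on $i$ and on the colour class of the reference node.

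### 2.3 Spectral distribution

Let $\mu$ be the spectral distribution of $-L$ in the state $|\alpha\rangle$. It is supported on $d+1$ points of $(-\infty,0]$, where $d=d(\alpha)$, and it has mass $1/N$ at $0$.

Let $P_0,\dots,P_d$ be its orthonormal polynomials, with positive leading coefficients and off-diagonal recursion coefficients $\sqrt{\omega_j}$. All their zeros are negative, so $P_i(0)>0$. The vectors $P_i(-L)|\alpha\rangle$ form an orthonormal basis of the Krylov space of $|\alpha\rangle$.

Let $Q_m$ be the monic polynomials of the first kind, and let
$$q_m(z)=\int\frac{Q_m(z)-Q_m(x)}{z-x}\,d\mu(x)$$
be those of the second kind. For $0\le m\le d$ put
$$\rho_m(\alpha)=\frac1{Q_m(0)}\Big\{q_m(0)-\frac1NQ_m'(0)\Big\}.\tag{2-2}$$
In a regular network $-L=A-\kappa I$. After this shift of variable, the main result of [1] reads $R_{\alpha\beta}=2\rho_m(\alpha)$, where $m=\partial(\alpha,\beta)$.

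## 3 Two-point resistances in general resistor networks

### 3.1 The formula and its remainder

Define
$$s_j(x)=\sum_{i\le j}P_i(0)P_i(x),\qquad S_j=s_j(0),\qquad \sigma_j=s_j(-L)|\alpha\rangle .$$
The vector $\sigma_j$ is supported in the ball of radius $j$. Orthonormality and $L\mathbf 1=0$ give
$$\sigma_j(\alpha)=1,\qquad \langle\mathbf 1|\sigma_j\rangle=\|\sigma_j\|^2=S_j .$$
Consequently
$$\|\chi_j-\sigma_j\|^2=N_j-S_j\ge0.\tag{3-1}$$
The vector $\mathbf 1$ lies in the Krylov space and has coordinates $P_i(0)$. Hence $\sigma_d=\mathbf 1$, $S_d=N$, and every node is within distance $d$ of $\alpha$.

Put $u_m=P_m/P_m(0)$. Separating the atom at $0$ in (2-2), we get
$$\rho_m=\langle\alpha|L^{-1}\big(1-u_m(-L)\big)|\alpha\rangle.\tag{3-2}$$
For $j<d$, the Christoffel–Darboux identity [12] gives
$$u_j(x)-u_{j+1}(x)=-\frac{x\,s_j(x)}{\eta_j},\qquad \eta_j=\sqrt{\omega_{j+1}}\,P_j(0)P_{j+1}(0)>0 .$$
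Since $L^{-1}L$ is the projection orthogonal to $\mathbf 1$, it follows that
$$\delta_j:=\rho_{j+1}-\rho_j=\frac{N-S_j}{N\eta_j}>0.\tag{3-3}$$

By (3-2), the coordinate of $L^{-1}|\alpha\rangle$ along $P_i(-L)|\alpha\rangle$ is $P_i(0)(L^{-1}_{\alpha\alpha}-\rho_i)$. With $\sigma_{-1}=0$ and $\rho_0=0$, summation by parts yields
$$L^{-1}_{\alpha\alpha}\mathbf 1-L^{-1}|\alpha\rangle=\sum_{i=0}^d\rho_i(\sigma_i-\sigma_{i-1})=\sum_{j<d}\delta_j(\mathbf 1-\sigma_j).\tag{3-4}$$
If each $\sigma_j$ is replaced by $\chi_j$, the last sum takes the value $\rho_m$ on $\Gamma_m(\alpha)$. We therefore define
$$W_\alpha=\sum_{j<d}\delta_j(\chi_j-\sigma_j),\qquad \Delta_\alpha=\sum_{j<d}\delta_j(N_j-S_j).$$

**Theorem 1.** *In every network, if $\partial(\alpha,\beta)=m$, then*
$$R_{\alpha\beta}=\rho_m(\alpha)+\rho_m(\beta)+W_\alpha(\beta)+W_\beta(\alpha).\tag{3-5}$$
*The remainder satisfies*
$$\sum_\beta W_\alpha(\beta)=\Delta_\alpha\ge0,\qquad \|W_\alpha\|^2\le\rho_d(\alpha)\,\Delta_\alpha.\tag{3-6}$$
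*For a given node $\alpha$, the following are equivalent:*

- *(a) $\Gamma$ is radial at $\alpha$;*
- *(b) $W_\alpha=0$;*
- *(c) $\Delta_\alpha=0$;*
- *(d) $L^{-1}|\alpha\rangle$ and $L^{-2}|\alpha\rangle$ are constant on each stratum.*

*When these hold,*
$$\rho_m(\alpha)=\sum_{j<m}\frac{N-N_j}{N\kappa_jb_j},\qquad R_{\alpha\beta}=2\rho_m(\alpha)+L^{-1}_{\beta\beta}-L^{-1}_{\alpha\alpha}.\tag{3-7}$$

*Proof.* By (3-4),
$$L^{-1}_{\alpha\alpha}-L^{-1}_{\alpha\beta}=\rho_m(\alpha)+W_\alpha(\beta).$$
Adding the same identity with $\alpha$ and $\beta$ exchanged gives (3-5). The entries of $\chi_j-\sigma_j$ sum to $N_j-S_j$, which gives the first part of (3-6). The second part follows from (3-1), $\sum_j\delta_j=\rho_d$ and the Cauchy–Schwarz inequality.

Assume (a). The vectors constant on strata form an $L$-invariant space. In the basis of normalized stratum indicators, $-L$ is tridiagonal with positive off-diagonal entries. These indicators are therefore the vectors $P_i(-L)|\alpha\rangle$. Hence $P_i(0)=\sqrt{\kappa_i}$, $\sigma_j=\chi_j$ and $\eta_j=\kappa_jb_j$. This proves (b), (d) and (3-7).

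By (3-6), (b) implies (c). Assume (c). Then (3-1) and (3-3) give $\sigma_j=\chi_j$ for all $j\le d$. So the Krylov space, which is $L$-invariant, is the space of vectors constant on strata. Applying $L$ to the stratum indicators gives (a).

Finally assume (d). Let $f_i,h_i$ be the values on $\Gamma_i(\alpha)$ of $f=L^{-1}|\alpha\rangle$ and $h=L^{-1}f$. Let $G_i$ be the total conductance between consecutive strata $i$ and $i+1$. Sum the equations $Lf=|\alpha\rangle-\mathbf 1/N$ and $Lh=f$ over the nodes outside the ball of radius $i$:
$$G_i(f_{i+1}-f_i)=-\frac{N-N_i}{N},\qquad G_i(h_{i+1}-h_i)=\sum_{j>i}\kappa_jf_j .$$
Thus $f_i$ is strictly decreasing. The ratio $(h_{i+1}-h_i)/(f_{i+1}-f_i)$ is $-N$ times the mean of $f$ outside that ball, so it is strictly increasing.

At a node $\beta\in\Gamma_i(\alpha)$ with $i\ge1$, the same equations read
$$c(\beta)(f_i-f_{i-1})+b(\beta)(f_i-f_{i+1})=-1/N,$$
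$$c(\beta)(h_i-h_{i-1})+b(\beta)(h_i-h_{i+1})=f_i .$$
Before the last stratum, this system is nonsingular because the ratios differ, and its coefficients depend only on $i$. On the last stratum $b(\beta)=0$, and the first equation determines $c(\beta)$. This proves (a). ∎

The second identity in (3-7) contains the result of [1].

For a global statement, let $K=\sum R_{\alpha\beta}$ be the Kirchhoff index and put $K_0=\sum(\rho_m(\alpha)+\rho_m(\beta))$. Both sums run over unordered pairs, with $m=\partial(\alpha,\beta)$. Since $W_\alpha(\alpha)=0$, Theorem 1 gives, in every network,
$$K-K_0=\sum_\alpha\Delta_\alpha\ge0,\tag{3-8}$$
$$\sum_{\{\alpha,\beta\}}\big(R_{\alpha\beta}-\rho_m(\alpha)-\rho_m(\beta)\big)^2\le2\,(K-K_0)\max_\alpha\rho_{d(\alpha)}(\alpha).\tag{3-9}$$

### 3.2 The networks with no remainder

**Theorem 2.** *For any network, the following are equivalent:*

- *(i) $R_{\alpha\beta}=\rho_m(\alpha)+\rho_m(\beta)$ for all pairs, where $m=\partial(\alpha,\beta)$;*
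- *(ii) $K=K_0$;*
- *(iii) $\Gamma$ is radial at every node;*
- *(iv) all resistors are equal, and the graph is distance-regular, distance-biregular, complete multipartite, or has exactly three distinct Laplacian eigenvalues.*

*Proof.* Theorem 1 and (3-8) give (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(i).

Assume (iv), with unit resistors. Condition (iii) is immediate for the first three families. If the nonzero Laplacian eigenvalues are $\theta_1,\theta_2$, then
$$(L-\theta_1)(L-\theta_2)=\frac{\theta_1\theta_2}{N}J,$$
where $J$ is the all-one matrix. Compare off-diagonal entries, as in van Dam and Haemers [13]. Nonadjacent nodes have a fixed positive number of common neighbours, and $|\Gamma(x)\cup\Gamma(y)|$ is the same for all edges $xy$. So the diameter is 2, and $b_1,c_2$ are well defined at each node. This is (iii).

Now assume (iii). The constancy of $c_1$ says that all edges at a node have the same conductance. By connectedness all conductances are equal, and we scale them to 1.

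For an edge $xy$, the number $b_1$ of the reference node $x$ is
$$b_1(x)=|\Gamma(x)\cup\Gamma(y)|-1-\kappa(x).$$
So $|\Gamma(x)\cup\Gamma(y)|$ is constant over the edges at any node. It therefore has one value $\nu$ on all edges.

If $\nu=N$, no node is nonadjacent to both ends of an edge. Nonadjacency is then transitive, and $\Gamma$ is complete multipartite. From now on let $\nu<N$, so that every node has a nonempty second stratum. Let $\Gamma^{(2)}$ be the graph joining the nodes at distance 2.

*Case 1: $\Gamma^{(2)}$ is disconnected.* Call an edge of $\Gamma$ *mixed* if its ends lie in different components of $\Gamma^{(2)}$. Mixed edges exist because $\Gamma$ is connected. We claim that no triangle contains one.

Otherwise there is a triangle $xyz$ in which the component of $x$ contains neither $y$ nor $z$. A neighbour of $y$ at distance 2 from $x$ cannot also be at distance 2 from $z$, so it is adjacent to $z$. Hence $\Gamma(y)\subseteq\Gamma(x)\cup\Gamma(z)$, and likewise $\Gamma(z)\subseteq\Gamma(x)\cup\Gamma(y)$. The three pairwise unions all have $\nu$ elements, so
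$$\Gamma(x)\cup\Gamma(y)=\Gamma(x)\cup\Gamma(z)=\Gamma(y)\cup\Gamma(z)=:U.\tag{3-10}$$
In particular, each node of $U$ is adjacent to at least two of $x,y,z$.

Since $\nu<N$, some $u\in U$ has a neighbour $v\notin U$. If $u$ were adjacent to $x$, then $v$ would be at distance 2 from $x$ and from one of $y,z$, which is impossible. So $u$ is adjacent to $y$ and $z$ but not to $x$. Also $u\ne x$, because $\Gamma(x)\subseteq U$. Thus $u$ lies in the component of $x$, and (3-10) applies to the triangle $uyz$. It gives $\Gamma(u)\subseteq\Gamma(y)\cup\Gamma(z)=U$, contradicting $v\notin U$. The claim follows.

If $xy$ is mixed, every other neighbour $z$ of $x$ is now at distance 2 from $y$, so $xz$ is mixed too. Hence all edges are mixed, and the ends of any walk of even length lie in one component of $\Gamma^{(2)}$. This excludes odd cycles, so $\Gamma$ is bipartite. Then $\kappa(x)+\kappa(y)=\nu$ on every edge, and degrees are constant on strata. By Section 2.2, $\Gamma$ is distance-regular or distance-biregular.

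*Case 2: $\Gamma^{(2)}$ is connected.* If $\Gamma$ is regular, it is distance-regular by Section 2.2. Suppose instead that two different degrees $s,t$ occur.

Let $\theta\neq0$ be an eigenvalue of $L$, with spectral projection $E$. Each column $E|x\rangle$ lies in the Krylov space of $x$, so it is constant on the strata of $x$. The matrix $E$ is symmetric, and both $\Gamma$ and $\Gamma^{(2)}$ are connected. Therefore $E$ has a single value $w$ on all edges and a single value $w-w'$ on all pairs at distance 2.

Evaluate $LE|x\rangle=\theta E|x\rangle$ at $x$ and at a neighbour of $x$. With $\kappa=\kappa(x)$, this gives
$$(\kappa-\theta)E_{xx}=\kappa w,\qquad E_{xx}=(1-\theta)w+(\nu-1-\kappa)w' .$$
If $w=w'=0$, then $\operatorname{tr}E=0$, which is false. Eliminating $E_{xx}$, we find
$$(\kappa-\theta)(\nu-1-\kappa)\,w'=\theta(\kappa+1-\theta)\,w .$$
This holds for both $\kappa=s$ and $\kappa=t$, so the determinant of the two equations vanishes:
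$$(\nu-1-s)(s-\theta)(t+1-\theta)-(\nu-1-t)(t-\theta)(s+1-\theta)=0 .$$
The left side is a quadratic in $\theta$ with leading coefficient $t-s\ne0$. Hence $L$ has at most two distinct nonzero eigenvalues. It has exactly two, since $\Gamma$ is not complete. ∎

**Corollary.** *The unsymmetrized formula $R_{\alpha\beta}=2\rho_m(\alpha)$ of [1] holds for all ordered pairs if and only if $\Gamma$ is distance-regular with equal resistors.*

*Proof.* If the formula holds, then $\rho_m(\alpha)=\rho_m(\beta)$ for each pair, so (i) holds. Since $\rho_1(\alpha)=(1-1/N)/L_{\alpha\alpha}$, the network is also regular. By Section 2.2 it is distance-regular. The converse follows from (3-7). ∎

### 3.3 The largest resistance

Let $R_{\max}$ be the largest two-point resistance, and let $r$ be the largest effective resistance across an edge.

**Theorem 3.** *Let $\Gamma$ satisfy the conditions of Theorem 2.*

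- *(a) If all degrees are at least 3, then $R_{\max}<2r$. The constant 2 cannot be lowered.*
- *(b) If $\Gamma$ is not a cycle, then $R_{\max}\le\frac{531}{157}\,r$. Equality holds exactly for the subdivision of the Tutte 12-cage.*

*Proof.* Suppose first that the diameter is at most 2. For a path $x\sim y\sim z$, the quantity $R_{xy}+R_{yz}-R_{xz}$ is twice the $(x,z)$ entry of the Green function grounded at $y$. It is nonnegative, and it vanishes only if $y$ separates $x$ from $z$.

In diameter 2, a separating node is adjacent to all other nodes. Then $\nu=N$, so $\Gamma$ is complete multipartite with a cut node, that is, a star. Thus $R_{\max}\le2r$, with equality only for stars.

In larger diameter, $\Gamma$ is distance-regular or distance-biregular by Theorem 2. A distance-regular network of valency at least 3 has $R_{\max}\le\frac{195}{101}r$ by [7], and those of valency 2 are cycles. The distance-biregular networks with unequal valencies are covered by the lemma in the appendix. The optimality of 2 is shown in Example 3. ∎

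## 4 Examples

All resistors in this section are equal to 1.

### 4.1 Networks that are radial at every node

**1. Networks of diameter two.** Here (3-7) gives $\delta_0=(N-1)/(N\kappa(\alpha))$ and $\delta_1=1/(Nc_2)$. Hence
$$R_{\alpha\beta}=\Big(1-\frac1N\Big)\Big(\frac1{\kappa(\alpha)}+\frac1{\kappa(\beta)}\Big)+\frac{2(m-1)}{Nc_2},\qquad m=1,2.\tag{4-1}$$
For $m=2$, the number $c_2$ counts the common neighbours of $\alpha$ and $\beta$.

**2. Polarity networks.** Take a projective plane of order $q$ with a polarity, and join two distinct points when each lies on the polar line of the other. Then $N=q^2+q+1$, the degrees are $q$ and $q+1$, and the nonzero Laplacian eigenvalues are $q+1\pm\sqrt q$. This network is neither regular nor bipartite, so it lies outside the classes of [5, 6]. It does satisfy Theorem 2, and (4-1) with $c_2=1$ gives
$$R_{\alpha\beta}=\frac{4q+2m-\kappa(\alpha)-\kappa(\beta)}{q^2+q+1}.$$

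**3. The networks $K_{3,l}$.** For $l\ge3$, Eq. (4-1) gives $r=(l+2)/(3l)$ and $R_{\max}=2/3$. Thus $R_{\max}/r=2l/(l+2)$, which tends to 2.

### 4.2 Networks that are not radial at every node

**4. A path with four nodes.** The path is radial at its ends, where $(\delta_0,\delta_1,\delta_2)=(\frac34,\frac12,\frac14)$. At an inner node, $(\delta_0,\delta_1,\delta_2)=(\frac38,\frac14,\frac38)$, with $S_1=N_1=3$, $S_2=\frac{11}3$ and $N_2=4$. So $\Delta_\alpha=\frac18$ there. We find $K_0=\frac{39}4$ and $K=10$, in agreement with (3-8).

**5. A cubic network with ten nodes.** Join $\alpha$ to $u_1,u_2,u_3$. Join these three nodes respectively to the pairs $\{v_1,v_2\}$, $\{v_3,v_6\}$, $\{v_4,v_5\}$ of a hexagon $v_1\cdots v_6$. The network is pseudo-distance-regular around $\alpha$, with $b_1=2$ and $c_2=1$.

The reflection exchanging the nodes of each pair fixes $\alpha$ and every $u_i$, so each pair may be merged. Writing $\parallel$ for parallel connection, we get
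$$R_{\alpha u_1}=1\parallel\Big(1+\big(\tfrac32\parallel2\big)\Big)=\frac{13}{20},\qquad R_{\alpha u_2}=1\parallel\frac32=\frac35 .$$
So the resistances from $\alpha$ need not be constant on a stratum, contrary to the lemma in the appendix of [1]. The argument there shows only that $L^{-1}_{\alpha\beta}$ is constant on strata. The missing contribution is the diagonal term in (3-7).

## 5 Conclusion

The stratification formula was extended to all resistor networks, with a remainder controlled by the single nonnegative number $K-K_0$. The remainder vanishes for all pairs in exactly four families of networks, and optimal forms of Biggs' bound hold throughout these families. We have not determined whether the condition on $L^{-2}$ in Theorem 1(d) can be dropped when the condition on $L^{-1}$ is imposed at every node.

## Appendix

**Lemma.** *Let $\Gamma$ be distance-biregular, with unit resistors and valencies $2\le k<l$. Then*
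$$R_{\max}<\frac2k\cdot\frac{l+4}{l-1}.$$
*If $k\ge3$, then $R_{\max}<2r$. If $k=2$, then $R_{\max}\le\frac{531}{157}r$, with equality exactly for the subdivided Tutte 12-cage.*

*Proof.* Let $X$ be the class of valency $k$, with $n$ nodes and intersection numbers $b_i,c_i$. Let $Y$ be the other class, with $n'<n$ nodes and intersection numbers $b_i',c_i'$. Put $M=nk=n'l$. We use the following standard facts [3, 14, 15].

- **(F1)** $b_i+c_i$ equals $k$ for even $i$ and $l$ for odd $i$. The reverse holds for $b_i'+c_i'$.
- **(F2)** If the distance $2i+1$ occurs, then $c_{2i}c_{2i+1}=c'_{2i}c'_{2i+1}$ and $b_{2i-1}b_{2i}=b'_{2i-1}b'_{2i}$.
- **(F3)** $c_i\le c'_{i+1}$ and $c_i'\le c_{i+1}$, whenever these are defined.
- **(F4)** $c_i\le b_j$ if $i+j$ is the distance between two nodes of $X$.
- **(F5)** Joining the nodes of $X$ at distance 2 gives a distance-regular graph $H$. Its intersection numbers are $B_i=b_{2i}b_{2i+1}/c_2$ and $C_i=c_{2i-1}c_{2i}/c_2$.

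Let $D$ be the diameter of $H$. As in any distance-regular graph, $B_i$ is nonincreasing, $C_i$ is nondecreasing, and $C_i\le B_j$ for $i+j\le D$ [16].

By (3-7), the resistance at distance $m$ in $H$ is $\frac2n(t_0+\dots+t_{m-1})$, where
$$C_it_{i-1}=1+B_it_i\quad(1\le i\le D),\qquad t_D=0.\tag{A-i}$$
Up to a common factor, the $t_i$ are the Biggs potentials. They decrease with $i$ [2]. When $H$ has valency at least 3, the main theorem of [8] states that
$$t_2+\dots+t_{D-1}\le t_1.\tag{A-ii}$$
Put $\Lambda=(t_0+\dots+t_{D-1})/t_0$.

*Step 1: reduction to $H$.* The star–mesh elimination of $Y$ turns $\Gamma$ into $H$ with conductance $c_2/l$ on every edge. So two nodes of $X$ at distance 2 have resistance
$$R^{(2)}=\frac{2l(n-1)}{(l-1)M},$$
and the largest resistance within $X$ is $\Lambda R^{(2)}$.

In this elimination, a unit current entering at $y\in Y$ is replaced by currents $1/l$ at its neighbours, and the dissipated power drops by $1/l$. A current vector $I$ on $X$ with zero sum dissipates power $-\frac12\sum I_xI_{x'}R_{xx'}$. Hence, for $x\in X$ and distinct $y,y'\in Y$,
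$$R_{xy}=\frac1l\sum_{x'\sim y}R_{xx'}-\gamma,\qquad R_{yy'}=\frac1{l^2}\sum_{x\sim y,\ x'\sim y'}R_{xx'}-2\gamma,$$
where
$$\gamma=\frac{l-1}{2l}R^{(2)}-\frac1l=\frac{n-1-n'}{M}\ge0 .$$
It follows that $R_{\max}=\Lambda R^{(2)}$. Taking $x\sim y$ gives $r=(N-1)/M$. Since $(n-1)/(N-1)<n/N=l/(k+l)$, we obtain
$$\frac{R_{\max}}r=2\Lambda\,\frac l{l-1}\,\frac{n-1}{N-1}<\frac{2\Lambda}{1+\tau},\qquad \tau=\frac{kl-k-l}{l^2}>\frac{k-2}l.\tag{A-iii}$$

*Step 2: general estimates.* If $D=1$, then $\Lambda=1$.

If $D=2$, then (A-i) gives $\Lambda-1=1/(B_1+C_2)$. By (F3) and (F4), $c_2\le c_4$ and $c_2\le b_2$. Therefore $B_1+C_2\ge b_3+c_3=l$, and $\Lambda-1\le1/l$.

If $D\ge3$, then $c_2\le c_3'\le c_4\le b_2$ and $c_3\le b_3$. In particular $b_3\ge l/2$, and $H$ has valency $k(l-1)/c_2\ge4$. By (A-i) and (A-ii),
$$\Lambda-1\le\frac{2t_1}{t_0}<\frac2{B_1}\le\frac{4c_2}{b_2\,l}\le\frac4l.\tag{A-iv}$$
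In all cases $\Lambda\le1+4/l$. Together with $R_{\max}=\Lambda R^{(2)}$, this proves the first assertion.

*Step 3: $k\ge3$.* By (A-iii) it suffices to show $\Lambda-1\le\tau$. Step 2 settles $D\le2$, so let $D\ge3$. By (A-iv) it is enough to have $4c_2/b_2\le k-2$. Since $c_2\le b_2=k-c_2$, this holds for $k\ge5$, and also for $k=4$ with $c_2=1$.

The case $k=4$, $c_2=2$ cannot occur. There $c_3'=2$, so $c_3=c_2'$ by (F2). Take $x\in X$ and $y\in Y$ at distance 3, and let $y_1,y_2$ be the two neighbours of $x$ at distance 2 from $y$. Each of the $c_3$ neighbours of $y$ at distance 2 from $x$ has two common neighbours with $x$. These must be $y_1$ and $y_2$. Counting $x$ as well, $y_1$ and $y_2$ have at least $c_3+1>c_2'$ common neighbours, a contradiction.

It remains to take $k=3$. Then $c_2=c_2'=1$ and $c_3=c_3'\le c_4\le2$. By (A-iv), $\Lambda-1<1/(l-c_3)$. This is at most $\tau=(2l-3)/l^2$ if $c_3=1$ and $l\ge5$, and also if $c_3=2$ and $l\ge6$. Two cases are left.

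*(a) $c_3=2$ and $l\in\{4,5\}$.* Here $c_4=2$ and $c_5\ge2$. Thus $C_2=4$ and $B_2=l-c_5\le3$, which forces $D=3$. Now $t_2=1/C_3\le\frac14$ and $B_1\ge4$, so
$$t_0\ge1+4t_1\ge4(t_1+t_2).$$
Hence $\Lambda-1\le\frac14<\tau$.

*(b) $c_3=1$ and $l=4$.* Here $\tau=\frac5{16}$. Let $2j\ge8$ be the girth of $\Gamma$. Then $c_i=c_i'=1$ for $i<j$, and $c_j,c_j'\ge2$.

Suppose $j$ is even. If $b_j>0$, then $b_j=1$, and (F2) gives $3=2b_j'$, which is impossible. So $D=j/2$, and $t_{i-1}=1+6t_i$ for $1\le i<D$. This gives $\Lambda-1<\sum_{i\ge1}6^{-i}=\frac15$.

Suppose $j=2h+1$ with $h\ge2$. By (F2), $c_j=c_j'\le3$, so $b_j\ge1$ and $D\ge h+1$. By (F3), $c_{j+1}\ge2$, and $c_{j+2}\ge2$ if it is defined. Therefore
$$C_i=1\ \ (i\le h),\qquad B_i=6\ \ (1\le i<h),\qquad B_h\ge2,$$
$$C_i\ge4,\quad B_i\le2\qquad(h<i\le D).$$
Since $C_{h+1}>B_{h+1}$, we have $D\le2h+1$. Downward induction in (A-i) gives $t_h\le\frac12$, whence $t_{h-1}\ge1+2t_h\ge4t_h$. Also $t_i<6^{-i}t_0$ for $1\le i<h$. There are at most $h+1$ terms from $t_h$ onwards, and each is at most $t_h$. Thus
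$$\Lambda-1<\sum_{i=1}^{h-1}6^{-i}+\frac{h+1}{4\cdot6^{h-1}} .$$
The right side equals $\frac7{24}$ for $h=2$ and is less than $\frac15+\frac1{36}$ for $h\ge3$. Both numbers are below $\frac5{16}$.

*Step 4: $k=2$.* By (A-iii), $R_{\max}/r<2\Lambda$. If $D\le2$, then $2\Lambda\le\frac83$.

If $D\ge3$, then $c_2=c_3=1$ and $B_1=l-1$. For $l\ge4$, (A-iv) gives $2\Lambda<\frac{10}3<\frac{531}{157}$.

For $l=3$, the graph $H$ has valency 4 and $B_1=2$. Brouwer and Koolen [17] classified the intersection arrays of valency 4. Exactly four have $B_1=2$ and $D\ge3$, and (A-i) gives the following values.

| Array of $H$ | $t_0,t_1,\dots$ | $\Lambda$ |
|---|---|---|
| $\{4,2,1;1,1,4\}$ | $\frac72,\frac54,\frac14$ | $10/7$ |
| $\{4,2,2;1,1,2\}$ | $5,2,\frac12$ | $3/2$ |
| $\{4,2,2,2;1,1,1,2\}$ | $11,5,2,\frac12$ | $37/22$ |
| $\{4,2,2,2,2,2;1,1,1,1,1,2\}$ | $47,23,11,5,2,\frac12$ | $177/94$ |

For the first three rows, (A-iii) gives $R_{\max}/r<\frac95\cdot\frac{37}{22}<\frac{531}{157}$. In the last row $n=189$ and $n'=126$, so
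$$\frac{R_{\max}}r=3\cdot\frac{177}{94}\cdot\frac{188}{314}=\frac{531}{157}.$$

In this last case, girth at most 20 would make some $C_i$ with $i\le5$ exceed 1, and girth 22 would give $C_6\ge4$. So $\Gamma$ has girth at least 24. It is thus the subdivision of a cubic graph with 126 nodes and girth at least 12. The Tutte 12-cage is the only such graph [16]. Conversely, its subdivision is distance-biregular [15], and its graph $H$ has the last array. ∎
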